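\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\GL{\operatorname{GL}}
\def\Gm{\mathbb{G}_m}
\def\Hom{\operatorname{Hom}}
\def\LTensor{\stackrel{\operatorname{L}}{\otimes}}
\def\pl{\operatorname{pl}}
\def\RHom{\operatorname{RHom}}
\def\Spec{\operatorname{Spec}}
\def\Tor{\operatorname{Tor}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
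\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Stable deformations]{Auslander categories and stable deformations of finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field we construct a finite local algebra $A$ such that no finite flat $A$-algebra is smoothable. In any deformation of a flat extension of $A^{\otimes n}$, the Gorenstein points and the graded points together carry an exponentially small share of the length. The obstruction comes from the Auslander category.

The same method proves the commutative Tachikawa conjecture, away from characteristic $2$, for algebras which a flat extension and a deformation turn into a product of Gorenstein and graded algebras. It also shows that a Gorenstein counterexample to the Auslander--Reiten conjecture would persist in codimension one in every family. Neither conjecture is settled in general.
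\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $R$ be a commutative noetherian ring with a dualizing complex $D$. The Auslander category of \cite{AF} consists of the complexes $X$ such that $X$ and $D \LTensor_R X$ have bounded homology and $X$ can be recovered from $D \LTensor_R X$. J\o rgensen and Kato \cite{JK} enlarged it to the symmetric Auslander category. They showed that the two extreme sizes of the enlargement detect, respectively, the Gorenstein property and the absence of non-trivial Gorenstein projective modules.

Two older conjectures predict that Gorenstein rings and projective modules are detected by much less. For an artinian local ring $R$, with $D$ the injective hull of the residue field, they read as follows.
\begin{itemize}
\item[(T)] If $\Ext^{>0}_R(D,R) = 0$, then $R$ is Gorenstein.
\item[(AR)] If $R$ is Gorenstein and $M$ is finitely generated with $\Ext^{>0}_R(M,M) = 0$, then $M$ is projective.
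\end{itemize}
The first is the commutative Tachikawa conjecture of \cite{ABS}. The second is the Gorenstein case of the Auslander--Reiten conjecture. Their non-commutative versions are now known to be false, see \cite{O} and \cite{EM}. Conjecture (T) holds in residue characteristic $2$ by \cite{TP}.

{\em This paper does not settle (T) or (AR).} It extends one of the main methods for attacking them, and then proves that the extended method cannot reach all rings.

\medskip
\noindent
{\em Background on deformations. }
The method is to pass to a better ring. Conjecture (T) is known for rings with a generically Gorenstein deformation \cite{ABS} and for graded rings \cite{LMS}. Conjecture (AR) and its higher dimensional form are known when the ring, or a deformation of it, is a complete intersection in codimension one \cite{Ar}, \cite{HL}.

Since \cite{Ia} it has been known that not every finite algebra is smoothable. However, the hypotheses of (T) and (AR) also survive flat extensions, so one may replace $A$ by $A \otimes_k B$, or by any finite flat $A$-algebra, before deforming. We call the algebras obtained in this way {\em stable deformations} of $A$. The usual proofs of non-smoothability count dimensions of families or of tangent spaces, see \cite{Ia} and \cite{Je}, and they do not control what happens after an arbitrary flat extension.

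\medskip
\noindent
{\em Stable deformations. }
Call a finite local algebra {\em plain} if it is Gorenstein or admits a positive grading. For a finite algebra $E$, let $E^{\pl}$ be the product of its plain local factors. Our main result is the following.

\smallskip
\noindent
{\bf Theorem A. }
{\em
Let $k$ be a field. There are a finite local $k$-algebra $A$ and a number $\rho < 1$ such that
\[
  \dim E^{\pl} \leq \rho^n \dim E
\]
for each $n \geq 1$ and each stable deformation $E$ of $A^{\otimes n}$.

In particular, no finite flat $A$-algebra is smoothable, and $A \otimes_k B$ is not smoothable for any finite $k$-algebra $B$.
}

Deformations of mixed characteristic are allowed. On the positive side we have two results. The first contains both the deformation case and the graded case of (T) for finite algebras of characteristic other than $2$.

\smallskip
\noindent
{\bf Theorem B. }
{\em
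Let $A$ be an artinian local ring in which $2$ is invertible. If $A$ has a stable deformation $E$ with $E = E^{\pl}$, then {\rm (T)} holds for $A$.
}

\smallskip
\noindent
{\bf Theorem C. }
{\em
Let $A$ be a finite Gorenstein algebra and let $M$ be a finitely generated module with $\Ext^{>0}_A(M,M) = 0$. For each deformation of $A$ over a complete local ring $T$, the module $M$ extends to a flat family of modules without self-extensions. The locus in $\Spec T$ where these modules are not projective is cut out by a single equation.
}

No regularity, depth, or reducedness assumption is made on $T$.

Several ideas are borrowed. The lifting argument is standard obstruction theory, as in \cite{ADS}. Cooper and Sather-Wagstaff \cite{CS} used flat extensions and deformations to prove that semidualizing modules have the same multiplicity as the ring in a number of cases; Theorem A turns their argument into an obstruction. The numerical input is the module of Dutta, Hochster, and McLaughlin \cite{DHM}, and transporting it along a finite extension follows Roberts and Miller--Singh \cite{MS}. The exterior square calculation in Lemma \ref{lem:plain} is that of \cite{LMS}. Theorem C is a relative form of the codimension one theorems of \cite{Ar} and \cite{HL}, proved with a determinant.

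Section \ref{sec:background} fixes definitions and states the results we quote. Section \ref{sec:families} follows modules through stable deformations and proves Theorems B and C (Theorems \ref{thm:B} and \ref{thm:C}). Section \ref{sec:obstruction} constructs the algebra $A$ and proves Theorem A (Theorem \ref{thm:A}).

\section{Background}
\label{sec:background}

This section collects definitions and quoted results.

\begin{Setup}
Rings are commutative and noetherian, and modules are finitely generated. Length is denoted by $\ell$. A {\em finite algebra} over a field $K$ is a non-zero commutative $K$-algebra of finite dimension, and $\dim$ means dimension over $K$. Matlis duality over an artinian ring is denoted by $(-)^{\vee}$. We repeatedly use
\begin{equation}
\label{equ:dual}
  \Tor_i(M,N)^{\vee} \cong \Ext^i(M,N^{\vee}).
\end{equation}
\end{Setup}

\begin{Definition}
Let $A'$ be a finite algebra over a field $k'$. A {\em deformation} of $A'$ consists of a complete local ring $(T,\fn)$ with residue field $k'$ and a $T$-algebra $\cA$, free of finite rank over $T$, with $\cA \otimes_T k' \cong A'$.

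For $\fp \in \Spec T$ and a $T$-module $\cM$, write $\cM(\fp) = \cM \otimes_T \kappa(\fp)$. The finite $\kappa(\fp)$-algebras $\cA(\fp)$ are the {\em fibres} of the deformation.

A {\em stable deformation} of an artinian local ring $A$ is a fibre of a deformation of a finite algebra $A'$ which admits a flat homomorphism $A \rightarrow A'$.
\end{Definition}

A smoothable algebra has a deformation with a reduced fibre: complete the base of a smoothing at the given point. This is the only property of smoothable algebras we use.

\begin{Definition}
A finite local algebra $E$ is {\em plain} if it is Gorenstein, or if it has a ring grading $E = \bigoplus_{i \geq 0} E_i$ in which $E_0$ is a field.
\end{Definition}

\begin{Remark}
An $R$-module $C$ is {\em semidualizing} if the homothety map $R \rightarrow \Hom_R(C,C)$ is bijective and $\Ext^{>0}_R(C,C) = 0$. The property is preserved by flat base change, and hence by passage to a direct factor of $R$. By the K\"unneth formula it is also preserved by tensor products of finite algebras over a field. The injective hull of the residue field of an artinian local ring is semidualizing.
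\end{Remark}

\begin{Remark}
\label{rmk:Auslander}
Let $B$ be a Cohen--Macaulay local ring and let $X$ be a module of finite length and finite projective dimension. The acyclicity lemma gives
\[
  \Tor^B_{>0}(X,L) = 0
\]
for each maximal Cohen--Macaulay module $L$. If $B$ has a canonical module $\omega$, then $X$ lies in the Auslander category by \cite[sec.\ 3]{AF}. In particular, the unit
\[
  X \longrightarrow \RHom_B(\omega,\omega \LTensor_B X)
\]
is an isomorphism.
\end{Remark}

\begin{Remark}
\label{rmk:DHM}
Let $k$ be any field and set
\[
  \Lambda = k[x,y,u,v]_{(x,y,u,v)}/(xy-uv), \qquad P = (x,u).
\]
For a $\Lambda$-module $X$ of finite length and finite projective dimension, write $\chi(X,L) = \sum_i (-1)^i \ell(\Tor_i^{\Lambda}(X,L))$. The main example of \cite{DHM} is such a module $N$ with
\[
  \chi(N,\Lambda/P) = -1.
\]
\end{Remark}

\begin{Remark}
\label{rmk:groups}
We need two facts over an algebraically closed field. First, in the variety of modules of a given dimension over a finite algebra, the orbit of a module $M$ with $\Ext^1(M,M) = 0$ is open. This is Voigt's lemma, see \cite[sec.\ 1]{Ga}. Secondly, a surjective homomorphism of connected linear algebraic groups maps maximal tori onto maximal tori \cite[prop.\ 11.14]{Bo}.
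\end{Remark}

\section{Modules in stable deformations}
\label{sec:families}

This section lifts modules without self-extensions to deformations and computes them on plain fibres. It then proves Theorems B and C.

In the first three lemmas, $\cA$ is a deformation of $A'$ over $(T,\fn)$. A {\em lift} of an $A'$-module $M$ is an $\cA$-module $\cM$ which is free over $T$ and satisfies $\cM \otimes_T k' \cong M$.

\begin{Lemma}
\label{lem:split}
Let $X$ be a complex of finitely generated free $T$-modules which is bounded on one side. If $X \otimes_T k'$ has homology only in degree $0$, then $X$ is the direct sum of a contractible complex and a free module placed in degree $0$.
\end{Lemma}

\begin{proof}
Over a local ring, $X$ is the direct sum of a contractible complex and a complex $Y$ of free modules whose differential vanishes modulo $\fn$. The rank of $Y$ in each degree is the dimension of the homology of $X \otimes_T k'$ in that degree.
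\end{proof}

\begin{Lemma}
\label{lem:lift}
An $A'$-module $M$ with $\Ext^2_{A'}(M,M) = 0$ has a lift.
\end{Lemma}

\begin{proof}
Let $(F,d)$ be a resolution of $M$ by finitely generated free modules, and let $\cP$ be a graded free $\cA$-module with the same ranks. Suppose that $d$ has been lifted to a differential on $\cP/\fn^r\cP$. Lift it arbitrarily to a map $\delta$ of degree $-1$ on $\cP/\fn^{r+1}\cP$.

Since $\cA$ is free over $T$, we can view $\delta^2$ as an element of
\[
  \fn^r/\fn^{r+1} \otimes_{k'} \Hom_{A'}(F,F)
\]
of cohomological degree $2$. It is a cocycle because $\delta$ commutes with $\delta^2$. The cohomology of $\Hom_{A'}(F,F)$ in degree $2$ is $\Ext^2_{A'}(M,M) = 0$, so $\delta^2 = dh + hd$ for some $h$. Then $\delta - h$ has square zero and agrees with the previous differential modulo $\fn^r$.

As $\cA$ is $\fn$-adically complete, the limit is a differential on $\cP$ with $\cP \otimes_T k' = F$. By Lemma \ref{lem:split}, the complex $\cP$ resolves a lift of $M$.
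\end{proof}

\begin{Lemma}
\label{lem:basechange}
Let $\cM$ and $\cN$ be lifts of $M$ and $N$, and let $\fp \in \Spec T$.
\begin{enumerate}
\item If $\Ext^{>0}_{A'}(M,N) = 0$, then $\Hom_{\cA}(\cM,\cN)$ is free over $T$, the natural map
\[
  \Hom_{\cA}(\cM,\cN)(\fp) \longrightarrow \Hom_{\cA(\fp)}(\cM(\fp),\cN(\fp))
\]
is bijective, and $\Ext^{>0}_{\cA(\fp)}(\cM(\fp),\cN(\fp)) = 0$.

\smallskip

\item If $\Tor_{>0}^{A'}(M,N) = 0$, then $\cM \otimes_{\cA} \cN$ is free over $T$, and $\Tor_{>0}^{\cA(\fp)}(\cM(\fp),\cN(\fp)) = 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\cP$ be a resolution of $\cM$ by finitely generated free $\cA$-modules. It splits over $T$, so $\cP(\fp)$ resolves $\cM(\fp)$. The complexes $\Hom_{\cA}(\cP,\cN)$ and $\cP \otimes_{\cA} \cN$ consist of finitely generated free $T$-modules, and their formation commutes with base change. Apply Lemma \ref{lem:split} to them.
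\end{proof}

\begin{Proposition}
\label{pro:transport}
Let $C$ be a semidualizing module over an artinian local ring $(A,\fm)$, and let $E$ be a stable deformation of $A$. There is a semidualizing $E$-module $C_E$ with
\[
  \frac{\dim C_E}{\dim E} = \frac{\ell(C)}{\ell(A)}.
\]
If $2$ is invertible in $A$ and $\Tor^A_{>0}(C,C) = 0$, then $2$ is invertible in $E$, and $C_E$ also satisfies $\Tor^E_{>0}(C_E,C_E) = 0$ and
\[
  \frac{\dim \bigwedge^2 C_E}{\dim E} = \frac{\ell(\bigwedge^2 C)}{\ell(A)}.
\]
\end{Proposition}

\begin{proof}
Write $E = \cA(\fp)$, where $\cA$ is a deformation of $A'$ and $A \rightarrow A'$ is flat. For each $A$-module $X$, a composition series gives
\begin{equation}
\label{equ:flat}
  \dim (X \otimes_A A') = \ell(X) \cdot \dim (A'/\fm A').
\end{equation}

The module $C' = C \otimes_A A'$ is semidualizing, so it has a lift $\cC$ by Lemma \ref{lem:lift}. By Lemma \ref{lem:basechange}(1), the homothety $\cA \rightarrow \Hom_{\cA}(\cC,\cC)$ is a map of free $T$-modules which is bijective modulo $\fn$. Hence it is bijective. The same lemma now shows that $C_E = \cC(\fp)$ is semidualizing. Since $\cC$ and $\cA$ are free over $T$, we have $\dim C_E = \dim C'$ and $\dim E = \dim A'$. The first formula follows from \eqref{equ:flat}.

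Under the additional hypotheses, $2$ is non-zero in $k'$ and hence invertible in $T$. Flatness gives $\Tor^{A'}_{>0}(C',C') = 0$. Lemma \ref{lem:basechange}(2) then gives the vanishing of Tor over $E$, and shows that $\cC \otimes_{\cA} \cC$ is free over $T$. Its direct summand $\bigwedge^2 \cC$ is therefore free as well. Exterior powers commute with base change, so the second formula also follows from \eqref{equ:flat}.
\end{proof}

\begin{Lemma}
\label{lem:grading}
Let $E = \bigoplus_{i \geq 0} E_i$ be a finite graded algebra over an algebraically closed field $K = E_0$, and let $M$ be a module with $\Ext^1_E(M,M) = 0$. After the degrees of $E$ are multiplied by a suitable positive integer, $M$ admits a compatible grading.
\end{Lemma}

\begin{proof}
Let $\sigma_t$ be the automorphism of $E$ acting on $E_i$ as $t^i$. Twisting $M$ by $\sigma_t$ defines a morphism from $\Gm$ to the variety of $E$-modules of dimension $\dim M$. Each twist has no first self-extensions, so its orbit is open by Remark \ref{rmk:groups}. The preimages of the orbits partition the connected variety $\Gm$ into open sets. Hence all twists are isomorphic to $M$.

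It follows that the closed subgroup
\[
  G = \{\, (t,g) \in \Gm \times \GL_K(M) \mid
      g(em) = \sigma_t(e)g(m) \mbox{ for all } e, m \,\}
\]
maps onto $\Gm$. So does its identity component, and so does a maximal torus by Remark \ref{rmk:groups}. Hence there is a cocharacter $\Gm \rightarrow G$ whose first component is $t \mapsto t^r$ with $r > 0$. Its weight spaces in $M$ satisfy $E_i M_j \subseteq M_{j+ri}$.
\end{proof}

\begin{Lemma}
\label{lem:plain}
Let $C$ be a semidualizing module over a plain local algebra $E$.
\begin{enumerate}
\item We have $\ell(C) = \ell(E)$.

\smallskip

\item If $2$ is invertible in $E$ and $\Tor^E_{>0}(C,C) = 0$, then $\bigwedge^2 C = 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{equ:dual},
\begin{equation}
\label{equ:CC}
  C \otimes_E C^{\vee} \cong E^{\vee}
  \quad \mbox{and} \quad
  \Tor^E_{>0}(C,C^{\vee}) = 0.
\end{equation}
If $E$ is Gorenstein, then $E^{\vee}$ is cyclic, so $C$ is cyclic. Being faithful, $C$ is isomorphic to $E$, and both claims follow.

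Suppose that $E$ is graded. Extending the field $E_0$ preserves lengths and the hypotheses, so we may assume that $E_0$ is algebraically closed. By Lemma \ref{lem:grading} we may assume that $C$ is graded. The isomorphism in \eqref{equ:CC} is dual to the homothety, so it has degree zero.

Write $H_X(t)$ for the Hilbert series of a graded module $X$. Let $F$ be the minimal graded free resolution of $C$, and choose a homogeneous basis. For a basis element $e$, let $|e|$ be its homological degree and $\deg e$ its internal degree. By minimality, only finitely many $e$ have internal degree below any given bound. Hence
\[
  p(t) = \sum_e (-1)^{|e|} t^{\deg e}
\]
is a Laurent series, and $H_C(t) = p(t)H_E(t)$.

(1) Computing the Euler characteristic of $F \otimes_E C^{\vee}$ with \eqref{equ:CC} gives $H_E(t^{-1}) = p(t)H_C(t^{-1})$. Multiplication by $H_E(t)$ yields an identity of Laurent polynomials,
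\[
  H_E(t)H_E(t^{-1}) = H_C(t)H_C(t^{-1}).
\]
Setting $t = 1$ proves the claim.

(2) The complex $F \otimes_E F$ resolves $C \otimes_E C$. It carries the involution $e \otimes e' \mapsto (-1)^{|e||e'|} e' \otimes e$, whose $(-1)$-eigencomplex resolves $\bigwedge^2 C$. This eigencomplex has one basis element for each unordered pair of distinct basis elements of $F$, and one for each $e$ with $|e|$ odd. Therefore
\[
  H_{\bigwedge^2 C}(t) = \tfrac{1}{2} H_E(t) \bigl( p(t)^2 - p(t^2) \bigr).
\]
By (1), the rational function $p = H_C/H_E$ has the value $1$ at $t = 1$. So $\bigwedge^2 C$ has length zero.
\end{proof}

\begin{Theorem}
\label{thm:B}
Let $A$ be an artinian local ring in which $2$ is invertible, and let $D$ be the injective hull of its residue field. Suppose that $A$ has a stable deformation $E$ with $E = E^{\pl}$. If $\Ext^{>0}_A(D,A) = 0$, then $A$ is Gorenstein.
\end{Theorem}

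\begin{proof}
Since $A \cong D^{\vee}$, equation \eqref{equ:dual} gives $\Tor^A_{>0}(D,D) = 0$. Apply Proposition \ref{pro:transport} to $D$. Lemma \ref{lem:plain}(2), applied to each local factor of $E$, gives $\bigwedge^2 D_E = 0$. Hence $\bigwedge^2 D = 0$. So $D$ is cyclic and $A$ is Gorenstein.
\end{proof}

\begin{Theorem}
\label{thm:C}
Let $A$ be a finite Gorenstein algebra, $\cA$ a deformation of $A$ over $T$, and $M$ an $A$-module with $\Ext^{>0}_A(M,M) = 0$. There are a lift $\cM$ and an element $s \in T$ such that the following hold for each $\fp \in \Spec T$.
\begin{enumerate}
\item $\cA(\fp)$ is Gorenstein and $\Ext^{>0}_{\cA(\fp)}(\cM(\fp),\cM(\fp)) = 0$.

\smallskip

\item $\cM(\fp)$ is projective over $\cA(\fp)$ if and only if $s \notin \fp$.
\end{enumerate}
\end{Theorem}

\begin{proof}
An isomorphism $A \cong A^{\vee}$ lifts to an isomorphism $\cA \cong \Hom_T(\cA,T)$ by Nakayama's lemma, so all fibres are Gorenstein. The lift $\cM$ exists by Lemma \ref{lem:lift}, and Lemma \ref{lem:basechange}(1) completes the proof of (1).

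Since $A$ is self-injective, Lemma \ref{lem:basechange}(1) also shows that $\cM^* = \Hom_{\cA}(\cM,\cA)$ is a lift of $M^* = \Hom_A(M,A) \cong M^{\vee}$, and that its formation commutes with passage to fibres. By \eqref{equ:dual},
\[
  \Tor^A_{>0}(M,M^*) = 0
  \quad \mbox{and} \quad
  (M \otimes_A M^*)^{\vee} \cong \End_A(M).
\]
By both parts of Lemma \ref{lem:basechange}, the natural map
\[
  \mu : \cM \otimes_{\cA} \cM^* \longrightarrow \End_{\cA}(\cM)
\]
is therefore a map between free $T$-modules of the same rank, and $\mu(\fp)$ is the corresponding map for $\cM(\fp)$.

Choose bases and set $s = \det \mu$. By the dual basis lemma, $\cM(\fp)$ is projective if and only if $\mu(\fp)$ is surjective. This happens if and only if $s \notin \fp$.
\end{proof}

\begin{Corollary}
Let $\cA$ be a deformation over $T$ of a finite Gorenstein algebra $A$, and let $Z$ be one irreducible component of $\Spec T$. If {\rm (AR)} holds for the fibres over all points of codimension at most one in $Z$, then it holds for $A$.
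\end{Corollary}

\begin{proof}
If $M$ is a counterexample over $A$, then the element $s$ of Theorem \ref{thm:C} is not a unit. Let $\fq$ be the generic point of $Z$ and let $\fp$ be minimal over $\fq + (s)$. By Krull's principal ideal theorem, $\fp$ has codimension at most one in $Z$. The module $\cM(\fp)$ is a counterexample over $\cA(\fp)$.
\end{proof}

\section{An algebra with no smoothable flat extension}
\label{sec:obstruction}

This section proves Theorem A. We keep the notation of Remark \ref{rmk:DHM} and write $P^* = \Hom_{\Lambda}(P,\Lambda)$.

\begin{Remark}
\label{rmk:P}
The ring $\Lambda$ is a Gorenstein domain of dimension $3$, and $\Lambda/P$ is regular of dimension $2$. Hence $P$ is maximal Cohen--Macaulay.

There is an exact sequence
\begin{equation}
\label{equ:P}
  0 \longrightarrow P^* \longrightarrow \Lambda^2 \longrightarrow P \longrightarrow 0
\end{equation}
with maps $\varphi \mapsto (\varphi(u),-\varphi(x))$ and $(a,b) \mapsto ax+bu$. Indeed, if $ax+bu = 0$, then multiplication by $a/u$ maps $P$ into $\Lambda$, sending $u$ to $a$ and $x$ to $-b$. In particular, $P^*$ is maximal Cohen--Macaulay too.
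\end{Remark}

\begin{Definition}
\label{def:A}
Choose a system of parameters $t_1,t_2,t_3$ of $\Lambda$ which annihilates $N$. Using trivial extensions, define $\Lambda$-algebras
\[
  \Gamma = \bigl( \Lambda/(t_1,t_2,t_3) \bigr) \ltimes N,
  \qquad
  S = \Lambda \ltimes P,
  \qquad
  A = \Gamma \otimes_{\Lambda} S.
\]
The local ring $S$ is Cohen--Macaulay with canonical module $\omega = \Hom_{\Lambda}(S,\Lambda)$. Set
\[
  C = \omega \otimes_S A \cong \Gamma \otimes_{\Lambda} \omega.
\]
\end{Definition}

Both $\Gamma$ and $A = \Gamma \ltimes (\Gamma \otimes_{\Lambda} P)$ are finite local $k$-algebras with residue field $k$.

\begin{Proposition}
\label{pro:C}
The $A$-module $C$ is semidualizing. With $f = \ell(\Gamma)$, we have
\[
  \ell(A) = 2f+1 \quad \mbox{and} \quad \ell(C) = 2f-1.
\]
\end{Proposition}

\begin{proof}
The $\Lambda$-module $\Gamma$ has finite length and finite projective dimension. Since $S$ is maximal Cohen--Macaulay over $\Lambda$, Remark \ref{rmk:Auslander} gives $\Tor^{\Lambda}_{>0}(\Gamma,S) = 0$. So tensoring a finite free resolution of $\Gamma$ with $S$ gives a finite free resolution of $A$ over $S$.

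Now apply Remark \ref{rmk:Auslander} over $S$. It gives $C \cong \omega \LTensor_S A$ and
\[
  \RHom_A(C,C) \cong \RHom_S(\omega,\omega \LTensor_S A) \cong A.
\]
Under the first isomorphism, the homothety of $C$ corresponds to the unit of the Auslander category. Hence $C$ is semidualizing.

The Koszul complex on three elements has Euler characteristic zero on the $2$-dimensional module $\Lambda/P$. Therefore
\[
  \chi(\Gamma,\Lambda/P) = \chi(N,\Lambda/P) = -1.
\]
Higher Tor of $\Gamma$ with $P$ vanishes by Remark \ref{rmk:Auslander}, so
\[
  \ell(\Gamma \otimes_{\Lambda} P)
  = \chi(\Gamma,\Lambda) - \chi(\Gamma,\Lambda/P) = f+1.
\]
The sequence \eqref{equ:P} stays exact after tensoring with $\Gamma$, whence
\[
  \ell(\Gamma \otimes_{\Lambda} P^*) = 2f - (f+1) = f-1.
\]
As $\Lambda$-modules, $S = \Lambda \oplus P$ and $\omega = \Lambda \oplus P^*$. The two length formulas follow.
\end{proof}

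\begin{Theorem}
\label{thm:A}
Let $A$ be the algebra of Definition \ref{def:A} and set $\rho = (2f-1)/(2f+1)$. For each $n \geq 1$ and each stable deformation $E$ of $A^{\otimes n}$,
\[
  \dim E^{\pl} \leq \rho^n \dim E.
\]
In particular, no finite flat $A$-algebra is smoothable.
\end{Theorem}

\begin{proof}
The algebra $A^{\otimes n}$ is local with residue field $k$. By Proposition \ref{pro:C}, the module $C^{\otimes n}$ is semidualizing over it, of length $\rho^n \ell(A^{\otimes n})$. Proposition \ref{pro:transport} gives a semidualizing $E$-module $L$ with
\[
  \dim L = \rho^n \dim E.
\]

Write $E = \prod_j E^{(j)}$ as a product of local algebras, and let $L = \bigoplus_j L^{(j)}$ be the corresponding decomposition. Each $L^{(j)}$ is semidualizing over $E^{(j)}$. If $E^{(j)}$ is plain, Lemma \ref{lem:plain}(1) shows that $L^{(j)}$ and $E^{(j)}$ have the same length, and hence the same dimension. Summing over the plain factors gives
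\[
  \dim E^{\pl} \leq \dim L = \rho^n \dim E.
\]

A reduced finite algebra is a product of fields, so it equals its plain part. Since $\rho < 1$, no stable deformation of $A$ is reduced.
\end{proof}

\begin{Corollary}
Let $Q$ be a complete local ring containing a field and let $z_1,\ldots,z_r$ be a $Q$-regular sequence. If $Q/(z_1,\ldots,z_r)$ is artinian and flat over $A$, then $Q$ is not generically Gorenstein.
\end{Corollary}

\begin{proof}
Choose a coefficient field $k'$ of $Q$. Then $Q$ is Cohen--Macaulay, so it is finite and free over $k'[[z_1,\ldots,z_r]]$. Thus it is a deformation of $Q/(z_1,\ldots,z_r)$. Its generic fibre is the product of the localizations of $Q$ at the minimal primes. By Theorem \ref{thm:A}, these are not all Gorenstein.
\end{proof}

\begin{Remark}
Over an algebraically closed field, the multiplication tensor of a finite algebra has border rank equal to the dimension if and only if the algebra is smoothable \cite{BL}. So no Kronecker power of the multiplication tensor of $A$ has minimal border rank. Neither does its Kronecker product with the multiplication tensor of any finite commutative algebra.
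\end{Remark}

\begin{Remark}
The algebra $A$ lies outside the reach of Theorem \ref{thm:B}, so flat extensions and deformations cannot reduce (T) to the Gorenstein and graded cases. The argument does not produce a Gorenstein algebra without smoothable flat extensions, because a Gorenstein local algebra has no non-free semidualizing module.
\end{Remark}

\end{document}
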